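\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\begin{document}
\title{Sharp selection rules for the charge and the bifurcation of point defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least multiplicity $M(q)$ at which a zero of a three-component order parameter can carry topological charge $Q=\pm q$ is determined for every $q$. It follows that a zero of multiplicity $\mu$ obeys $|Q|\le(3\mu^{2/3}+1)/4$. This improves the Eisenbud--Levine--Teissier bound $|Q|\le\mu^{2/3}$, and the constant $3/4$ is optimal. All reactions of elementary defects that can occur at a branch point of given multiplicity are then found, with no assumption on the rank of the Jacobian matrix.

{\bf PACS number(s):} 11.27.$+$d, 02.40.Xx, 02.40.Pc
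\end{abstract}
\maketitle

\section{Introduction}

The point defects of a smooth three-component order parameter $\vec\phi(\vec x,t)$, $\vec x=(x,y,z)$, are its zeros. Their study usually starts from the charge density of Halperin, Liu and Mazenko \cite{Halperin,Liu},
\begin{equation}
\rho=\delta^3(\vec\phi)\,D(\phi/x),
\end{equation}
where $D(\phi/x)$ is the Jacobian. Duan, Fu and Zhang \cite{DFZ} wrote the charge $Q$ of a defect, that is, the degree of $\vec\phi/\|\phi\|$ on a small sphere, as a Hopf index times a sign. They showed that worldlines can branch where $D(\phi/x)=0$. They found two restrictions on a branch process: charge is conserved, and, when the Jacobian matrix has rank one or two and the quadratic terms decide the matter, there are at most four directions. Signature formulas count the branches of a given field \cite{MvS,NS}, but they do not say which processes are possible.

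The degeneracy of a zero at the origin is measured by its multiplicity
\begin{equation}\label{mult}
\mu=\dim_{\R}{\cal A},\qquad {\cal A}=\R[[x,y,z]]/(\phi^1,\phi^2,\phi^3),
\end{equation}
which we always take to be finite. For an analytic field, $\mu$ is the number of complex zeros into which a generic perturbation resolves the point. A regular zero has $\mu=1$, and a generic limit point has $\mu=2$. Eisenbud and Levine, using an inequality of Teissier, proved that $|Q|\le\mu^{2/3}$ \cite{EL}. Arnold and Khovanskii found sharp bounds in terms of the degrees of homogeneous or polynomial fields \cite{Arnold,Khov}. Quick, Strand and Wilson settled the cases $\mu\le7$ and raised the question of tightening the Eisenbud--Levine inequalities \cite{QSW}; gradient fields of small multiplicity are treated in \cite{CHLW}. We know of no better general bound in terms of $\mu$.

Here we find the exact relation between $Q$ and $\mu$. List the pairs $(d,e)$ of positive integers with $e$ odd and $|d-e|\le1$ by increasing $2d+e$:
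$$(1,1),\ (2,1),\ (2,3),\ (3,3),\ (4,3),\ (4,5),\ \dots$$
From one pair to the next, the number $de-(e^2-1)/4$ grows by $\max(d,e)$. Hence every integer $q\ge1$ has a unique expression
\begin{equation}\label{qdef}
q=de-\tfrac14(e^2-1)+i,\qquad 0\le i<\max(d,e).
\end{equation}
We put $M(0)=0$ and
\begin{equation}\label{Mdef}
M(q)=d^2e+i\,(2d+e+1-i).
\end{equation}
Call a regular zero an elementary defect; its charge is $\pm1$. We prove two statements, for all $\mu\ge1$.

{\bf Charge rule.} {\it A point defect of charge $Q$ and multiplicity $\mu$ exists if and only if $\mu\equiv Q\pmod 2$ and $\mu\ge M(|Q|)$.}

{\bf Branching rule.} {\it There is a smooth order parameter with a branch point of multiplicity $\mu$, at which $N^{\rm in}_\pm$ elementary defects of charge $\pm1$ arrive and $N^{\rm out}_\pm$ leave, if and only if}
\begin{equation}\label{rule}
\begin{gathered}
N^{\rm in}_+-N^{\rm in}_-=N^{\rm out}_+-N^{\rm out}_-=:Q,\qquad \mu\equiv Q\pmod 2,\\
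\mu\ge\max\{N^{\rm in}_++N^{\rm in}_-,\ N^{\rm out}_++N^{\rm out}_-,\ M(|Q|)\}.
\end{gathered}
\end{equation}

Section II derives the inequality $\mu\ge M(|Q|)$. Section III constructs all the defects and processes that the rules allow.

\section{The topological charge of a degenerate point defect}

In this section the time is fixed, $q=|Q|$ and $R=\R[[x,y,z]]$. We drop the arrows on triples. The theorem of Eisenbud--Levine and Khimshiashvili \cite{EL,Khim} states that, for any linear functional $\omega$ on $\cal A$ that is positive on the class of $D(\phi/x)$, the form $\langle a,b\rangle=\omega(ab)$ is nondegenerate and has signature $Q$. Therefore $\mu\equiv Q\pmod2$, and
\begin{equation}\label{iso}
\mu\ge q+2\dim I\qquad\text{for every subspace }I\subset{\cal A}\text{ with }I^2=0 .
\end{equation}

We shall build a large $I$ from the restrictions of $\phi$ to planes through the defect. The argument is a local counterpart of the Grauert--M\"ulich theorem \cite{GM}, which was applied to homogeneous triples by Harima, Migliore, Nagel and Watanabe \cite{HMNW}. The ideal $(\phi^1,\phi^2,\phi^3)$ contains $(x,y,z)^\mu$, so by Nakayama's lemma it is generated by the Taylor polynomials of degree $\mu$. We may thus assume that $\phi$ is polynomial.

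\medskip
{\it Step 1: restriction to a plane.} For $p=(p_1,p_2)\in\R^2$ put
$$\ell_p=z-p_1x-p_2y,\qquad K_p=\{a\in{\cal A}:\ell_pa=0\}.$$
Multiplication by $\ell_p$ is nilpotent and self-adjoint. If $\ell_p^n\ne0=\ell_p^{n+1}$, choose $a$ with $\langle a,\ell_p^na\rangle\neq0$. The vectors $a,\ell_pa,\dots,\ell_p^na$ have an invertible Gram matrix that vanishes below the antidiagonal, so its signature is $0$ or $\pm1$. Their orthogonal complement is invariant, and we repeat the construction there. This splits $\cal A$ into $\dim K_p$ orthogonal Jordan blocks, whence
\begin{equation}\label{Kq}
\dim K_p\ge q .
\end{equation}

Write $\phi=\psi_p+\ell_p\chi_p$, where $\psi_p(x,y)=\phi(x,y,p_1x+p_2y)$ and $\chi_p$ is polynomial. Let $S_0=\R[[x,y]]$ and
$$E_p=\{s\in S_0^3:s\cdot\psi_p=0\}.$$
For $s\in E_p$ we have $s\cdot\phi=\ell_p\,s\cdot\chi_p$. Thus $\kappa_p(s)=s\cdot\chi_p$ defines an $S_0$-linear map $\kappa_p:E_p\to K_p$.

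This map is onto. Indeed, if $\ell_pa=v\cdot\phi$ in $R$, write $v=s+\ell_pv'$ with $s\in S_0^3$. Then $s\in E_p$ and $a=s\cdot\chi_p+v'\cdot\phi$.

Next suppose that $s\in E_p$ and $s\cdot\chi_p=v\cdot\phi$. Then $(s-\ell_pv)\cdot\phi=0$. The $\phi^a$ form a regular sequence, so $s-\ell_pv=\phi\times v''$ for some $v''\in R^3$. Setting $\ell_p=0$ gives $s\in\psi_p\times S_0^3$. Conversely, $(\psi_p\times v)\cdot\chi_p=(\phi\times v)\cdot\chi_p$ vanishes in $\cal A$. Hence
\begin{equation}\label{ker}
\ker\kappa_p=\{\psi_p\times v:v\in S_0^3\},
\end{equation}
a module with three generators.

\medskip
{\it Step 2: rotation of the plane.} Now regard $p_1,p_2$ as variables. Let $\mathbb K=\R(p_1,p_2)$, and let $S$ be the localization of $\mathbb K[x,y]$ at the origin. In both $S$ and $S_0$ we write $\n=(x,y)$, and $\ord$ is the order of vanishing in $x,y$. The components of $\psi=\psi_p$ generate an ideal of $S$ containing $\n^\mu$. By the Hilbert--Burch theorem (\cite{Eis}, Sec.~20.4), the module $E=\{s\in S^3:s\cdot\psi=0\}$ is free, with a basis satisfying
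\begin{equation}\label{HB}
s_1\times s_2=\psi .
\end{equation}

Consider the derivation
$$T=x\frac{\partial}{\partial p_2}-y\frac{\partial}{\partial p_1}.$$
It maps $\n^j$ into $\n^{j+1}$, and $T\psi=(xy-yx)\,\partial_z\phi=0$. So $T$ preserves $E$, and
\begin{equation}\label{conn}
Ts_1=m_{11}s_1+m_{12}s_2,\qquad Ts_2=m_{21}s_1+m_{22}s_2,\qquad m_{ab}\in S .
\end{equation}
The components of $T^js_a$ lie in $\n^j$. Taking cross products with $s_1$ and $s_2$ and using Eq.~(\ref{HB}), we get
\begin{equation}\label{growth}
T^js_a=fs_1+gs_2\quad\Longrightarrow\quad \ord f,\ \ord g\ \ge\ j-\ord\psi .
\end{equation}
In particular, the $\mathbb K$-linear map induced by $T$ on $E/\n E$ is nilpotent. After a change of basis in $SL_2(\mathbb K)$ we have $m_{11},m_{21},m_{22}\in\n$. We claim that
\begin{equation}\label{dich}
m_{12}\in\n\qquad\text{or}\qquad m_{21}\in\n^2 .
\end{equation}

Suppose instead that $\ord m_{12}=0$ and $\ord m_{21}=1$. On the coefficients of $fs_1+gs_2$, the operator $T$ acts by
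$$(f,g)\mapsto(Tf+m_{11}f+m_{21}g,\ \ Tg+m_{12}f+m_{22}g).$$
Let $\ord f=j$ and $\ord g\ge j$. After one application, the first coefficient has order at least $j+1$ and the second has order exactly $j$. After two, the first has order exactly $j+1$ and the second at least $j+1$. So the first coefficient of $T^{2j}s_1$ has order exactly $j$. This contradicts Eq.~(\ref{growth}) for large $j$ and proves Eq.~(\ref{dich}).

The $s_a$ and $m_{ab}$ are rational in $p,x,y$. Choose an open disc $\Omega\subset\R^2$ on which none of their denominators vanishes at $x=y=0$. For $p\in\Omega$, Eq.~(\ref{HB}) shows that any $s\in E_p$ equals $fs_1(p)+gs_2(p)$, where $f,g$ are fractions with $f\psi_p,\,g\psi_p\in S_0^3$. The components of $\psi_p$ have no common factor, so $f,g\in S_0$. Thus $s_1(p),s_2(p)$ is a basis of $E_p$. Define
$$E'_p=\n\,s_1(p)+S_0\,s_2(p),\qquad K'_p=\kappa_p(E'_p),\qquad I=\sum_{p\in\Omega}K'_p .$$

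\medskip
{\it Step 3: the square of $I$ vanishes.} Take $p\ne p'$ in $\Omega$ and write $p'-p=(-y_0,x_0)$. The planes $\ell_p=0$ and $\ell_{p'}=0$ meet in a line $L$, on which $(x,y)=\tau(x_0,y_0)$. Let a hat denote evaluation at the parameter $p+\theta(p'-p)$, $0\le\theta\le1$, and at the point $\tau(x_0,y_0)$. Under this substitution $T$ becomes $\tau\,\partial/\partial\theta$.

In the first case of Eq.~(\ref{dich}), the pair $(\hat s_1,\hat s_2)$ obeys a linear differential equation in $\theta$ with matrix $(\hat m_{ab}/\tau)$. In the second case, the pair $(\tau\hat s_1,\hat s_2)$ obeys one with matrix
$$\begin{pmatrix}\hat m_{11}/\tau&\hat m_{12}\\ \hat m_{21}/\tau^2&\hat m_{22}/\tau\end{pmatrix}.$$
In each case the matrix is analytic at $\tau=0$, and therefore so is the fundamental solution. It follows in both cases that, on $L$, the vectors $\tau s_1(p')$ and $s_2(p')$ are combinations of $s_1(p)$ and $s_2(p)$ with coefficients in $\R[[\tau]]$.

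Let $s\in E_p$ and $s'\in E'_{p'}$. By Eq.~(\ref{HB}), $s\times s'$ is a multiple of $\phi$ on $L$. With $\ell=\ell_p$ and $\ell'=\ell_{p'}$, this means that
$$s\times s'=f\phi+\ell v+\ell'v',\qquad f\in R,\quad v,v'\in R^3 .$$
Put $a=s\cdot\chi_p$ and $a'=s'\cdot\chi_{p'}$, so that $s\cdot\phi=\ell a$ and $s'\cdot\phi=\ell'a'$. Taking the cross product of $\phi$ with the last display gives
$$\ell'(a's-\phi\times v')=\ell\,(as'+\phi\times v).$$
Since $\ell$ and $\ell'$ are coprime, $a's-\phi\times v'=\ell v''$ with $v''\in R^3$. The scalar product with $\phi$ gives $aa'=v''\cdot\phi$, which is zero in $\cal A$. Hence $K_pK'_{p'}=0$ for $p'\neq p$, and by continuity also for $p'=p$. In particular $I^2=0$.

\medskip
{\it Step 4: the dimension of $I$.} Fix $p\in\Omega$. Every element of $K'_p$ is the value at $p$ of an analytic function
$$a(p')=\kappa_{p'}\big(fs_1(p')+gs_2(p')\big),\qquad f\in\n,\ g\in S_0 .$$
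This function and all its derivatives take values in the finite-dimensional space $I$. Differentiate $\ell_{p'}a(p')=0$ at $p$, $j$ times in a direction $(\nu_1,\nu_2)$. With $\nu=\nu_1x+\nu_2y$ we obtain $\ell_pa^{(j)}=j\,\nu\,a^{(j-1)}$, and so
$$\ell_p^{\,j}a^{(j)}=j!\,\nu^ja .$$
The powers $\nu^j$ span the forms of degree $j$ in $x,y$. Hence $\n^jK'_p\subset K_p\cap\ell_p^jI$. The latter space has dimension $\dim\ell_p^jI-\dim\ell_p^{j+1}I$, and summing over $j$ gives
$$\dim I\ge\sum_{j\ge0}\dim\n^jK'_p .$$

Put $F_0=E_p$ and $F_j=\n^js_1(p)+\n^{j-1}s_2(p)$ for $j\ge1$. Then $\n^jK_p'=\kappa_p(F_{j+1})$. Let $w_j=\dim\kappa_p(F_j)/\kappa_p(F_{j+1})$. Equations (\ref{iso}) and (\ref{Kq}) now give
\begin{equation}\label{moment}
\mu\ge q+2\sum_{j\ge0}j\,w_j,\qquad\sum_{j\ge0}w_j\ge q .
\end{equation}

\medskip
{\it Step 5: two constraints.} We show that
\begin{equation}\label{slopes}
w_j\le2j+1,\qquad w_{j+1}\ge w_j-1 .
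\end{equation}
The first inequality holds because $\dim F_j/F_{j+1}=2j+1$. The second is a module version of a classical bound of Macaulay \cite{Mac}, and is proved as follows.

Let $G=\ker\kappa_p$ and $G_j=G\cap F_j$, so that $\dim G_j/G_{j+1}=2j+1-w_j$. For $s\in E_p$ we have $xs\in F_{j+1}$ exactly when $s\in F_j$. So multiplication by $x$ embeds $G_j/G_{j+1}$ in $G_{j+1}/G_{j+2}$, and
$$2+w_j-w_{j+1}=\dim\frac{G_{j+1}}{xG_j+G_{j+2}}\le\dim\frac{G_{j+1}}{xG_j+yG_{j+1}} .$$
For the same reason $G_{j+1}/xG_j$ embeds in $G/xG$. By Eq.~(\ref{ker}), $G/xG$ has three generators over the principal ideal domain $\R[[y]]$, so each of its submodules needs at most three. The right-hand side above is therefore at most $3$, which proves Eq.~(\ref{slopes}).

\medskip
{\it Step 6: minimization.} Assume $q\ge1$, and consider the integer cells $(j,h)$ with $1\le h\le w_j$. By Eq.~(\ref{slopes}), if $(j,h)$ is a cell and $h\ge2$, then $(j+1,h-1)$ is a cell. So the cells on the diagonal $j+h=\sigma$ have heights $h=1,\dots,n_\sigma$, and the condition $h\le 2j+1$ gives
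$$0\le n_\sigma\le c_\sigma:=\lfloor(2\sigma+1)/3\rfloor .$$
We have $\sum_jjw_j=\sum_\sigma\sum_{h=1}^{n_\sigma}(\sigma-h)$, a sum of nonnegative terms. Decrease the $n_\sigma$ until their sum is $q$. Then Eq.~(\ref{moment}) gives
\begin{equation}\label{cost}
\mu\ge\sum_{\sigma\ge1}n_\sigma(2\sigma-n_\sigma),\qquad\sum_\sigma n_\sigma=q,\qquad 0\le n_\sigma\le c_\sigma .
\end{equation}

Among the sequences minimizing the first sum, choose one with least $\sum\sigma n_\sigma$. Suppose that $\sigma<\sigma'$, $n_\sigma<c_\sigma$ and $n_{\sigma'}>0$. Moving $k=\min(c_\sigma-n_\sigma,n_{\sigma'})$ units from $\sigma'$ to $\sigma$ changes the first sum by
$$2k\,[(n_{\sigma'}-n_\sigma-k)-(\sigma'-\sigma)] .$$
This is negative if $k=n_{\sigma'}$. It is nonpositive if $k=c_\sigma-n_\sigma$, because $c_{\sigma'}-c_\sigma\le\sigma'-\sigma$. Either case contradicts our choice. So the minimum is reached by filling the diagonals in order.

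If $2d+e=2\sigma+1$, then $c_{\sigma+1}=\max(d,e)$. The pair after $(d,e)$ is $(d+1,e)$ if $d\le e$, and $(d,e+2)$ otherwise. Induction along the list gives
$$\sum_{k\le\sigma}c_k=de-\tfrac14(e^2-1),\qquad\sum_{k\le\sigma}c_k(2k-c_k)=d^2e .$$
The remaining $i$ units of Eq.~(\ref{qdef}) contribute $i(2\sigma+2-i)$. We conclude that every point defect of finite multiplicity satisfies
\begin{equation}\label{main}
\mu\ge M(|Q|).
\end{equation}

\medskip
A closed form follows. For $i=0$, the inequality of the arithmetic and geometric means gives $4q-1=4de-e^2\le3(d^2e)^{2/3}$. Between consecutive such values of $q$, the function $M(q)$ is concave, while $((4q-1)/3)^{3/2}$ is convex. Hence
\begin{equation}\label{closed}
|Q|\le\frac{3\mu^{2/3}+1}{4}.
\end{equation}
For $\mu=d^3$ with $d$ odd, the right-hand side is the Petrovskii number $(3d^2+1)/4$. This is the largest charge of a homogeneous field of degree $d$ \cite{Arnold,Khov}. Equation (\ref{closed}) shows that no field of that multiplicity, homogeneous or not, has a larger charge.

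The general restrictions in \cite{EL} are $\mu\ge q^{3/2}$, $\mu\ge2q$ at a degenerate zero, and parity. They compare with Eq.~(\ref{main}) as follows.
$$
\begin{array}{l|cccccccccc}
q&1&2&3&4&5&6&7&8&9&10\\ \hline
\text{least }\mu\text{ allowed by those restrictions}\ &1&4&7&8&13&16&19&24&27&32\\
M(q)&1&4&9&12&19&24&27&36&43&48
\end{array}
$$
The value $\mu=7$ for $q=3$ was already excluded in \cite{QSW}.

\section{The branch processes of point defects}

Put the branch point at $\vec x=0$, $t=0$. Let $\mu$ and $Q$ be the multiplicity and charge of $\phi(\cdot,0)$, and let $U$ be a closed ball about the origin containing no other zero of $\phi(\cdot,0)$. The reaction in the branching rule takes place if, for all small $t<0$, the zeros in $U$ are exactly $N^{\rm in}_+$ positive and $N^{\rm in}_-$ negative elementary defects, and likewise with $N^{\rm out}_\pm$ for $t>0$.

The conditions (\ref{rule}) are necessary. Charge is conserved because the degree on $\partial U$ is constant. The map $(\vec x,t)\mapsto(\phi,t)$ has local algebra $\cal A$, and a smooth germ whose local algebra has dimension $\mu$ has at most $\mu$ nearby preimages of any nearby point (\cite{GG}, Chap.~VII). The other conditions were proved in Section II.

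For the converse we use polynomial fields. We say that such a field {\it splits into $N$ defects} if there are polynomial fields of bounded degree, arbitrarily close to it, with exactly $N$ zeros in $U$, all regular. We call it {\it flexible} if it splits into $|Q|$ defects and also into $\mu$ defects. We shall find a flexible field for every pair $(Q,\mu)$ allowed by the charge rule. For $Q=0$ and even $\mu$, the field $(x,y,z^\mu)$ will do. Changing the sign of one component reverses $Q$, so we may assume that $Q=q\ge1$, with $d,e,i$ as in Eq.~(\ref{qdef}).

Write $Z(f,g,h)$ for the formal sum of the isolated complex zeros of a triple, with their multiplicities. We use the following standard facts \cite{AGV,Fulton}.
\begin{itemize}
\item $Z$ is additive when an entry is factored. It is unchanged when a multiple of one entry is added to another.
\item $Z$ moves continuously under perturbation. Thus a small real perturbation keeps simple real zeros real, and cannot increase the number of real zeros counted with multiplicity.
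\item Call a triple {\it nondegenerate} if its top-degree forms have no common complex zero other than the origin. Its number of zeros is then the product of the degrees.
\end{itemize}
To show that a field splits into $|Q|$ defects, it is enough to find arbitrarily close fields with at most $|Q|$ real zeros in $U$, counted with multiplicity. Indeed, subtracting a small regular value makes all zeros regular without increasing their number, and fewer than $|Q|$ regular zeros cannot carry the charge.

\subsection{the branch process at a homogeneous point}

Extremal fields made of products of linear forms go back to Khovanskii \cite{Khov}. We need a version in which the splitting is also under control.

Introduce an auxiliary variable $r$. A {\it split form} is a product of real linear forms in $x,y,z,r$ that is even in $r$. A split form $f$ gives three polynomials in $x,y,z$:
\begin{itemize}
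\item setting $r=z$ gives a product of real linear forms, again denoted by $f$;
\item setting $r^2=z^2+1$ gives $f^\flat$;
\item setting $r=z$ and adding a generic real constant to each factor gives $f^\sharp$.
\end{itemize}
Both $f^\flat$ and $f^\sharp$ have top-degree form $f$. The constants are chosen so that no four of the translated planes under discussion have a common point.

Let $\Lambda_n=\{-\frac{n-1}2,-\frac{n-3}2,\dots,\frac{n-1}2\}$, with $\Lambda_0$ empty, and put
\begin{equation}
\begin{gathered}
\Pi_n(\xi)=\prod_{a\in\Lambda_n}(\xi-ar),\\
H_{l,1}(\xi)=\Pi_l\Big(\xi-\frac z2\Big),\qquad H_{l,0}(\xi)=\Big(\xi-\frac{lz}2\Big)\Pi_{l-1}(\xi).
\end{gathered}
\end{equation}
Take linear coordinates $\xi_1,\xi_2,z$. Let $m,n\ge0$ and $l\ge1$ be integers such that $k=m+n-l$ is odd and $k\le2\min(m,n)+1$. For $\delta=0$ or $1$, the {\it model triple} of type $(m,n,l)$ is
\begin{equation}\label{model}
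\Psi=\big(\Pi_m(\xi_1),\ \Pi_n(\xi_2),\ H_{l,\delta}(\xi_1+\xi_2)\big).
\end{equation}

The first two components vanish where $\xi_1=ar$ and $\xi_2=br$, with $a\in\Lambda_m$ and $b\in\Lambda_n$. Put $c=a+b$, which lies in $\frac{l-1}2+\mathbb Z$, and $\zeta=z/r$. There the third component equals $r^l$ times
\begin{equation}\label{hc}
\prod_{c'\in\Lambda_l}\Big(c-c'-\frac\zeta2\Big)\quad(\delta=1),\qquad
\Big(c-\frac{l\zeta}2\Big)\prod_{c'\in\Lambda_{l-1}}(c-c')\quad(\delta=0).
\end{equation}
At $\zeta=\pm1$ every factor lies in $\frac12+\mathbb Z$. So $\Psi$ is nondegenerate, its multiplicity is $mnl$, and $\Psi^\sharp$ has $mnl$ distinct real zeros.

For the real zeros of $\Psi^\flat$, take $r=\sqrt{z^2+1}$, so that $\zeta$ runs over $(-1,1)$. In this interval the function (\ref{hc}) has one simple zero if $c\in\Lambda_l$, and no zero otherwise. Its derivative at the zero has sign $-(-1)^{(l-1)/2-c}$. The derivatives of the first two components with respect to $\xi_1$ and $\xi_2$ have signs $(-1)^{(m-1)/2-a}$ and $(-1)^{(n-1)/2-b}$. Since $a+b+c=2c\equiv l-1\pmod 2$, the Jacobian has the same sign at all the real zeros.

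Their number is the number of pairs $(a,b)$ with $|a+b|\le(l-1)/2$. For $k\ge1$ this condition removes two corner triangles, of $(k^2-1)/8$ pairs each. The number is therefore
\begin{equation}\label{P}
P(m,n,l)=\begin{cases}mn-\frac14(k^2-1),&k\ge1,\\ mn,&k\le-1.\end{cases}
\end{equation}
The maps $\Psi$ and $\Psi^\flat$ have the same degree on a large sphere, so $\Psi$ has charge $\pm P(m,n,l)$.

These conclusions persist if the linear factors of the third component are moved continuously, as long as it stays a split form and the triple stays nondegenerate. The charge is constant during such a motion. On each curve $\xi_1=ar$, $\xi_2=br$, every factor is $r$ times an affine function of $\zeta$, and nondegeneracy keeps this function nonzero at $\zeta=\pm1$. So $\Psi^\flat$ keeps $P(m,n,l)$ real zeros, counted with multiplicity. We call the result a {\it moved} model triple.

Finally, replace each component $f$ of $\Psi$ by $\varepsilon^{\deg f}f^\flat(\vec x/\varepsilon)$, or each by $\varepsilon^{\deg f}f^\sharp(\vec x/\varepsilon)$. These fields tend to $\Psi$ as $\varepsilon\to0$, so $\Psi$ is flexible. Terms of higher order added to a component become $O(\varepsilon)$ in the variable $\vec x/\varepsilon$. They change neither the charge, nor the multiplicity, nor the flexibility.

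The type $(d,d,e)$ has charge $\pm[de-\frac14(e^2-1)]$ and multiplicity $d^2e$. This settles the case $i=0$, $\mu=M(q)$.

\subsection{the branch process at an inhomogeneous point of least multiplicity}

Now let $i\ge1$, so that $i\le\min(d,e)$. We join two model triples along common factors. Since $\Pi_{n-2}$ divides $\Pi_n$, the form $\Pi_j(\xi-\delta z/2)$ divides $H_{l,\delta}(\xi)$ whenever $0\le j\le l$ and $l-j+\delta$ is odd.

Choose $\delta,\delta'\in\{0,1\}$ with $\delta\equiv i$ and $\delta'\equiv d\pmod2$. Put
$$v=x+y-\frac{\delta z}2,\qquad v'=y+\frac{\delta'z}2-v ,$$
and define six split forms by
\begin{equation}
\begin{aligned}
a_1&=\Pi_{d-i}(x),&a_2&=\Pi_{d-i}(y),&ua_3&=\pm H_{e,\delta}(x+y),\\
u&=\Pi_i(v),&b_3&=\pm\Pi_{e+1}(v'),&a_2b_1&=H_{2d+1-i,\delta'}(v+v').
\end{aligned}
\end{equation}
Here $\deg a_3=e-i$ and $\deg b_1=d+1$. Up to signs and the order of the components,
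$$A=(a_1,a_2,ua_3),\qquad B=(a_2b_1,u,b_3)$$
are model triples of types $(d-i,d-i,e)$ and $(i,e+1,2d+1-i)$. Choose the two signs so that both charges are nonnegative. (If $i=d$, then $A$ has no zeros and $Q(A)=0$.) The two values of $k$ are $\pm(2d-2i-e)$, so Eq.~(\ref{P}) gives
\begin{equation}\label{sum}
Q(A)+Q(B)=(d-i)^2+i(e+1)-\tfrac14[(2d-2i-e)^2-1]=q .
\end{equation}

Set $r=z$. On the lines $a_2=ua_3=0$ we have $y/z\in\frac{d-i-1}2+\mathbb Z$ and $v/z\in\frac{i-1}2+\mathbb Z$, so $v'/z$ is an integer. Since $e$ is odd, $b_3\ne0$ there. Together with the nondegeneracy of $A$, this gives
\begin{equation}\label{nonzero}
a_1b_3\neq0\quad\text{on the lines }a_2=ua_3=0,\text{ away from the origin.}
\end{equation}

For a small constant $\alpha>0$, consider the field
\begin{equation}\label{field}
\phi=\big(ua_1+\tilde b_1,\ \ ua_2,\ \ \alpha\,ua_3+b_3\big).
\end{equation}
For the present purpose $\tilde b_1=b_1$. For use in the next subsection, we also allow $\tilde b_1$ to contain terms of higher order, and we allow $B$ to be moved through a bounded family of forms $b_1$. A single choice of $\alpha$ will serve for the whole family.

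\medskip
{\it Multiplicity and charge.} Near the origin, the complex curve $\phi^2=\phi^3=0$ consists of smooth real branches of three kinds:
\begin{enumerate}
\item the $i(e+1)$ lines $u=b_3=0$;
\item $(d-i)(e-i)$ branches tangent to the lines $a_2=a_3=0$;
\item $(d-i)i$ branches tangent to the lines $a_2=u=0$.
\end{enumerate}
The last two kinds arise because, on each plane of $a_2=0$, the lowest-order part $\alpha ua_3$ of $\phi^3$ has $e$ distinct real linear factors.

On the first kind, $\phi^1=\tilde b_1$. On the second, $ua_1$ has order $d$ and dominates $\tilde b_1$. On the third, $u=-b_3/(\alpha a_3)$. By Eq.~(\ref{nonzero}), $ua_1$ then has order $d+1$, and near the origin
$$\frac{\tilde b_1}{ua_1}=-\frac{\alpha\,a_3\tilde b_1}{a_1b_3}=O(\alpha).$$
So on the last two kinds $\phi^1$ has the order and the sign of $ua_1$.

The tangent vector $\nabla\phi^2\times\nabla\phi^3$ equals $a_2\nabla u\times\nabla b_3$ on the first kind. On the other two it equals $\alpha u\,\nabla a_2\times\nabla(ua_3)$ to leading order. It does not vanish away from the origin. Counting the complex and the real solutions of $\phi=(\pm\varepsilon,0,0)$ therefore gives
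\begin{equation}\label{count}
\mu=\sum_{\rm branches}\ord\phi^1,\qquad
Q=\frac12\sum_{\text{half-branches}}\sgn\big[\phi^1\,(\nabla\phi^2\times\nabla\phi^3)\cdot\vec x\,\big],
\end{equation}
where $\ord$ is now the order along the branch.

The same formula for $Q$ applies to $A$ and to $B$. The terms of the first kind are exactly the terms for $B$. The others have the sign of $u^2a_1(\nabla a_2\times\nabla(ua_3))\cdot\vec x$, so they are the terms for $A$. By Eq.~(\ref{sum}), $Q=q$. Moreover,
\begin{equation}\label{mu}
\mu=\sum_{\text{lines }u=b_3=0}\ord\tilde b_1+(d-i)(de+i).
\end{equation}
The derivation of Eq.~(\ref{mu}) needs only that $\tilde b_1$ not vanish identically on any of these lines. When $B$ is nondegenerate, each order is $d+1$, and
$$\mu=i(e+1)(d+1)+(d-i)(de+i)=M(q).$$

\medskip
{\it Flexibility.} Let $*$ stand for $\flat$ or $\sharp$. Put
$$b^*_{1\varepsilon}(\vec x)=b_1^*(\vec x)+\varepsilon^{-d-1}(\tilde b_1-b_1)(\varepsilon\vec x)=b_1^*(\vec x)+O(\varepsilon),$$
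$$\Phi=\big(u^*a_1^*+\varepsilon b^*_{1\varepsilon},\ \ u^*a_2^*,\ \ \alpha u^*a_3^*+\varepsilon b_3^*\big).$$
The field $(\varepsilon^d\Phi^1,\varepsilon^d\Phi^2,\varepsilon^e\Phi^3)(\vec x/\varepsilon)$ tends to $\phi$ as $\varepsilon\to0$. So it suffices to locate $\mu$ zeros of $\Phi$ in a fixed large complex ball. We omit the stars. With $V_\varepsilon=a_1b_3-\alpha a_3b_{1\varepsilon}$ we have
$$a_1\Phi^3-\alpha a_3\Phi^1=\varepsilon V_\varepsilon .$$
Factoring $\Phi^2$ and using this identity gives, for small $\varepsilon\ne0$,
$$Z(\Phi)=Z(b_{1\varepsilon},u,b_3)+Z(V_\varepsilon,a_2,\Phi^3)-Z(a_3,a_2,b_3).$$
At $\varepsilon=0$ the three triples on the right are nondegenerate. For the first, this follows from the nondegeneracy of $B$. For the other two, it follows from Eq.~(\ref{nonzero}) when $\alpha$ is small. Since $Z(V_0,a_2,a_3)=Z(a_1b_3,a_2,a_3)$, the limit of $Z(\Phi)$ is
\begin{equation}\label{limit}
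Z_0=Z(b_1,u,b_3)+Z(V_0,a_2,u)+Z(a_1,a_2,a_3).
\end{equation}

As $\alpha\to0$, the middle term tends to $Z(a_1,a_2,u)+Z(b_3,a_2,u)$, uniformly for bounded $b_1^*$. Hence $Z_0$ tends to $Z(A^*)+Z(B^*)$. This has $(d-i)^2e+i(e+1)(2d+1-i)=M(q)$ points, so all the zeros are accounted for.

For $*=\flat$, the sum $Z(A^\flat)+Z(B^\flat)$ has $q$ real points, counted with multiplicity. For small $\alpha$, and then for small $\varepsilon$, the field $\Phi$ has at most $q$ real zeros in the ball.

For $*=\sharp$, fix the translations of the five forms other than $b_1$ once and for all, and take those of $b_1$ generic and bounded. For small $\alpha$, each term of Eq.~(\ref{limit}) consists of distinct real points. A point common to two terms would lie on four planes, which is excluded. So $\Phi$ has $M(q)$ simple real zeros in the ball for small $\varepsilon$.

We conclude that the field (\ref{field}) is flexible, with charge $q$ and multiplicity $M(q)$.

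For example, take $q=5$ and $v=x+y-z/2$. The construction gives
$$\phi=\Big(vx+(y-2z)(y^2-z^2),\ \ vy,\ \ \alpha v(v^2-z^2)-x(x-2z)(x^2-z^2)\Big),$$
with $Q=5$ and $\mu=19$ for small $\alpha>0$. A field of multiplicity $19$ with homogeneous components has degrees $(1,1,19)$ and charge $\pm1$, so inhomogeneous fields are needed here.

\subsection{the branch process at a point of higher multiplicity}

We next raise the multiplicity from $M(q)$ to $M(q)+2n$, for any $n\ge1$.
\begin{itemize}
\item If $i=0$, start from the model triple of type $(d,d,e)$, with its sign chosen so that $Q=q$. Let $h$ be its third component, and let $\Gamma$ be the set of lines on which the first two vanish.
\item If $i\ge1$, start from Eq.~(\ref{field}). Let $h=b_1$, and let $\Gamma$ be the set of lines $u=b_3=0$.
\end{itemize}
In both cases the multiplicity is a constant plus the sum of the orders of $h$ along the lines of $\Gamma$.

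The split form $h$ has a factor $\lambda$ or a factor $\lambda^2-c^2r^2$, where $\lambda$ is linear in $x,y,z$. Consider the values of $\lambda$, or of both $\lambda\pm cz$, at the points $z=1$ of the lines of $\Gamma$. They are nonzero, and after a small change of $\lambda$ and $c$ they are all distinct. Let $\theta_0$ be one of least modulus.

Now replace $\lambda$ by $\lambda-\theta z$. While $\theta$ runs from $0$ towards $\theta_0$, we have a moved model triple. At $\theta=\theta_0$ and $r=z$, one linear factor $\lambda_0$ of $h$ vanishes on one line $\gamma\in\Gamma$. No other pair of a factor and a line has this property.

Let $g(z)$ be a real monic polynomial of degree $2n$, close to $z^{2n}$, with $g(0)\ge0$. Put $\theta=\theta_0-g(0)\sgn\theta_0$. The distinguished factor is then $\lambda_0+zg(0)\sgn\theta_0$. Replace it by
$$\lambda_0+z\,g(z)\sgn\theta_0 ,$$
and call the resulting field $\phi_g$.

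For $g=z^{2n}$, the order along $\gamma$ has grown by $2n$ and the other orders are unchanged. So $\phi_{z^{2n}}$ has multiplicity $M(q)+2n$.

Suppose instead that $g(0)>0$ and that $g$ has distinct roots. By the last two subsections, $\phi_g$ has a flexible zero of charge $q$ and multiplicity $M(q)$ at the origin. It has $2n$ further zeros on $\gamma$, at the roots of $g$. These use up the remaining multiplicity, so they are simple and there are no others nearby.

Taking all roots nonreal shows that $\phi_{z^{2n}}$ has charge $q$ and splits into $q$ defects. Taking all roots positive shows that it splits into $M(q)+2n$ defects. Thus every allowed pair $(Q,\mu)$ is realized by a flexible field. Together with Section II, this proves the charge rule.

\medskip
It remains to produce the reactions. Let $\phi$ be flexible. Take a small ball about $\phi$ in the space of polynomial fields of some large bounded degree, such that no field in the ball vanishes on $\partial U$. Consider the fields that have, in $U$, either two degenerate zeros or a degenerate zero that is not a fold. By multijet transversality \cite{GG}, they form a semialgebraic set of codimension at least two, so its complement in the ball is connected. In that complement the number of zeros changes only across a fold, and then by two.

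The values $|Q|$ and $\mu$ occur in every such ball. Hence so does every $N$ with $|Q|\le N\le\mu$ and $N\equiv Q\pmod 2$. Such a field has $(N\pm Q)/2$ defects of charge $\pm1$.

The fields with exactly $N$ zeros in $U$, all regular, thus form a semialgebraic set with $\phi$ in its closure. By the curve selection lemma \cite{Milnor}, there is an analytic arc $\phi_{N,\tau}$ with $\phi_{N,0}=\phi$ that lies in this set for small $\tau>0$. Given numbers satisfying Eq.~(\ref{rule}), let $N^{\rm in}$ and $N^{\rm out}$ be the two totals, and define
\begin{equation}
\phi(\vec x,t)=\begin{cases}\phi_{N^{\rm in},\,\exp(-1/t^2)}(\vec x),&t<0,\\ \phi(\vec x),&t=0,\\ \phi_{N^{\rm out},\,\exp(-1/t^2)}(\vec x),&t>0.\end{cases}
\end{equation}
This order parameter is smooth near $t=0$ and undergoes the prescribed reaction. This proves the branching rule.

\section{Conclusions}

We have determined which charges a point defect of a three-component order parameter can carry at each finite multiplicity. The least multiplicity for charge $\pm q$ is the number $M(q)$ of Eq.~(\ref{Mdef}). It grows like $(4q/3)^{3/2}$, whereas the Eisenbud--Levine--Teissier inequality gives $q^{3/2}$.

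We have also shown that Eq.~(\ref{rule}) is the complete list of restrictions on the numbers of elementary defects entering and leaving a branch point. For instance, $q$ elementary defects of the same sign can meet, with no others present, at a point of multiplicity $M(q)$, and at no point of lower multiplicity. The bound of four directions in \cite{DFZ} belongs to the quadratic cases examined there. The field $(x^2-t^2,y^2-t^2,z^2-t^2)$ already has eight, and in general the sharp bound on the number of worldlines on either side of the branch point is $\mu$.

The restrictions hold for every smooth order parameter, whatever its dynamics. The fields that realize the reactions are smooth in time and are not required to obey an equation of motion, so a particular model may allow fewer processes. The proof of Eq.~(\ref{dich}) uses the fact that $E$ has rank two, and we make no claim for order parameters with four or more components.

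\end{document}
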